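\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\def\dbl{[\hskip -1pt[}
\def\dbr{]\hskip -1pt]}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\M{\mathcal M}
\def\E{\mathcal E}
\def\hK{\widehat K}
\def\tL{\widetilde L}
\def\phi{\varphi}

\begin{document}

\title[Formal CR-mappings into real-algebraic sets]
{A short proof of the approximation and convergence theorems for formal
CR-mappings into real-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32H02, 32V20, 32V40}
\keywords{Formal holomorphic map, minimal CR-submanifold, real-algebraic set,
Artin approximation, first integral}

\begin{abstract}
Let $f$ be a formal holomorphic map sending a minimal real-analytic
CR-submanifold $M\subset\C^N$ into a real-algebraic set $M'\subset\C^{N'}$.
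{\sc Meylan-Mir-Zaitsev} proved that $f$ is approximated to every order by
convergent maps sending $M$ into $M'$ and that, for generic $M$, a divergent
$f$ sends $M$ into the set of points of {\sc D'Angelo} infinite type. We give a
short proof of both theorems. The equation of $M'$ is read as the orthogonality
of two formal vectors. We enlarge these vectors to a maximal pair of orthogonal
subspaces and show that such a pair always converges.
\end{abstract}

\maketitle

\section{Introduction and results}\label{int}

By {\sc Artin}'s theorem \cite{A68}, every formal solution of a system of
holomorphic equations is a limit, order by order, of convergent solutions. The
condition that a formal holomorphic map $f$ send a real-analytic submanifold
$M\subset\C^N$ into a set $M'\subset\C^{N'}$ is not such a system, because it
couples $f$ with its conjugate. In fact approximation can fail, as the surfaces
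of {\sc Moser-Webster} \cite{MW83} show. The purpose of this paper is to give a
short proof of the following theorem of {\sc Meylan-Mir-Zaitsev} \cite{MMZ03}
(the terminology is recalled in \S\ref{notation}).

\begin{Thm}\label{approx}
Suppose that a formal holomorphic map $f\colon(\C^N,p)\to(\C^{N'},p')$ sends a
real-analytic CR-submanifold $M$, minimal at $p\in M$, into a real-algebraic
set $M'\ni p'$. Then for every $k\ge1$ some holomorphic germ
$f^k\colon(\C^N,p)\to(\C^{N'},p')$ sends $M$ into $M'$ and has the same $k$-jet
at $p$ as $f$.
\end{Thm}

The same argument gives the second main theorem of \cite{MMZ03}. Let $\E'$ be
the union of all irreducible local complex-analytic sets of positive dimension
contained in $M'$. As in \cite{MMZ03}, the phrase ``$f$ sends $M$ into $\E'$''
means that the formal series $\phi(f(x(t)))$ is zero whenever
$x\colon(\R^{\dim M},0)\to(M,p)$ and $\phi\colon(M',p')\to(\R,0)$ are
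real-analytic germs and $\phi$ vanishes on $\E'$.

\begin{Thm}\label{conv}
In the situation of Theorem {\rm\ref{approx}}, assume that $M$ is generic. If
$f$ is divergent, then it sends $M$ into $\E'$.
\end{Thm}

\begin{Cor}\label{char}
Let $M$ and $M'$ be as in Theorem {\rm\ref{conv}}. A divergent formal map
$(\C^N,p)\to(\C^{N'},p')$ sending $M$ into $M'$ exists if and only if
$p'\in\E'$.
\end{Cor}

Earlier convergence results, such as those of {\sc Chern-Moser} \cite{CM74},
{\sc Baouendi-Ebenfelt-Rothschild} \cite{BER00} and {\sc Mir} \cite{M02},
generally require some nondegeneracy of the map. After \cite{MMZ03},
{\sc Mir} \cite{M16} extended Theorem~\ref{approx} to certain nonminimal
sources, and {\sc Lamel-Mir} \cite{LM17,LM18} extended Theorem~\ref{conv} to
real-analytic targets; see the surveys \cite{M14,LM19}. We do not recover these
extensions. Our argument uses both the minimality of $M$ and the algebraicity
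of $M'$.

The proof in \cite{MMZ03} has two parts. The first develops a notion of
convergence of a formal ratio along a submanifold, and propagates it through
iterated complexifications by repeated use of {\sc Artin}'s theorem. The second
studies the Zariski closure of the graph of $f$ by means of transcendence
bases, discriminants and elimination, and straightens it at generic points. We
keep the general plan, which is to prove that certain formal ratios converge
and then to apply {\sc Artin}'s theorem to holomorphic equations satisfied by
$f$. However, we need neither of these two constructions.

The new point is the choice of the ratios. A polynomial equation for $M'$ can
be written as $P(Z')\cdot Q(\overline{Z'})=0$, so that the vectors
$P(f(Z))$ and $Q(\bar f(\zeta))$ are orthogonal on the complexification of $M$.
We enlarge them to a \emph{maximal} pair of orthogonal subspaces, one depending
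only on $Z$ and the other only on $\zeta$. By maximality, each subspace is a
rational function of the derivatives of the other. Their coefficients
therefore generate one and the same differential field, and the flows of the CR
vector fields preserve this field up to convergent functions. A single closed
chain of flows then shows that it consists of convergent ratios. The equations
for $f$ simply say that the two vectors lie in the two subspaces.

Several ingredients have antecedents. The maximal pair is a linear and formal
version of the double reflection used by {\sc Zaitsev} \cite{Z99} and
{\sc Merker} \cite{Me01}. Splitting a real defining function into holomorphic
and antiholomorphic vectors is a standard device (see {\sc D'Angelo}
\cite{D82}), and orthogonal linear spans are used for maps of hyperquadrics by
{\sc Gao-Ng} \cite{GN21}. Propagation along Segre sets, including the use of
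chains that return to their starting point, is due to
{\sc Baouendi-Ebenfelt-Rothschild} \cite{BER96,BER03}; the description by flows
is that of {\sc Merker} \cite{Me99}. Letting the starting point vary to keep
denominators nonzero is an idea of \cite{MMZ03}, and reflection identities for
formal ratios are also iterated in \cite{LM17}.

After fixing notation in \S\ref{notation}, we prove in \S\ref{fields} a
convergence criterion for fields of formal ratios. It is applied to the maximal
pair in \S\ref{main}, and the results above are deduced in \S\ref{proofs}. For
Theorem~\ref{approx} we quote only {\sc Artin}'s theorem and basic facts on
CR-submanifolds. For Theorem~\ref{conv} we also quote {\sc B\'ezout}'s
inequality.

\section{Notation and definitions}\label{notation}

\subsection{Formal mappings and CR-manifolds}\label{cr}
We take $p=0$ and $p'=0$ throughout. For a power series $h$, the series
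$\bar h$ is obtained by conjugating its coefficients. Let $\rho(Z,\bar Z)$ be a
real-analytic vector-valued defining function of $M$ near $0$. A formal map
$f\in\C\dbl Z\dbr^{N'}$ with $f(0)=0$ \emph{sends $M$ into $M'$} if, for each
real-analytic germ $\rho'$ vanishing on $M'$, the series
$\rho'(f(Z),\bar f(\zeta))$ lies in the ideal of $\C\dbl Z,\zeta\dbr$ generated
by the components of $\rho(Z,\zeta)$. For convergent $f$ this has its usual
meaning. The CR-submanifold $M$ is \emph{minimal} at $0$ if it contains no
submanifold $S\ni0$ of smaller dimension with $T^c_qM\subset T_qS$ for all
$q\in S$. It is \emph{generic} if $T_0M+iT_0M=\C^N$.

Let $M$ be generic, of CR dimension $n$. Then a nonzero holomorphic function on
a small ball about $0$ cannot vanish on a nonempty open piece of $M$. The
complexification
$$\M:=\{(Z,\zeta):\rho(Z,\zeta)=0\}\subset\C^N\times\C^N$$
is a germ of a complex manifold of dimension $N+n$, and the projections to $Z$
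and to $\zeta$ are submersions. Hence $\M$ has coordinate systems $(Z,\xi)$ and
$(\zeta,\eta)$, centered at $0$, with $\xi,\eta\in\C^n$. For $1\le j\le n$ we
put
$$L_j:=\partial/\partial\xi_j\ \text{ in the coordinates }(Z,\xi),\qquad
\tL_j:=\partial/\partial\eta_j\ \text{ in the coordinates }(\zeta,\eta).$$
These are the complexifications of frames of $T^{0,1}M$ and $T^{1,0}M$. By
{\sc Nagano}'s theorem \cite{N66} (see \cite[\S1.5]{BER99}), $M$ is minimal at
$0$ if and only if the $L_j$, the $\tL_j$ and their iterated brackets span
$T_0\M$.

\subsection{Fields of ratios}\label{ratios}
Given a germ of a complex manifold with coordinates $x\in\C^m$, we write
$K\subset\hK$ for the fraction fields of $\C\{x\}\subset\C\dbl x\dbr$. They do
not depend on the coordinates, and holomorphic vector fields act on them as
derivations. We call $q\in\hK$ a \emph{first integral} of a holomorphic vector
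field $X$ if $Xq=0$. In that case, with $e^{\tau X}$ denoting the flow of $X$,
\begin{equation}\label{flow}
q(e^{\tau X}(x))=q(x).
\end{equation}
Indeed, the left side belongs to $\hK\dbl\tau\dbr$, because its denominator is
nonzero for $\tau=0$, and its $\tau$-derivative is $(Xq)(e^{\tau X}(x))=0$.

\subsection{Subspaces}\label{linear}
We give $\hK^r$ the bilinear form $u\cdot v=\sum u_iv_i$ and denote orthogonal
complements by $\perp$. A $\hK$-subspace $U\subset\hK^r$ has a unique basis in
reduced row echelon form, whose entries we call the \emph{coefficients} of $U$.
We use two familiar facts.
\begin{enumerate}
\item[(a)] If $U$ is spanned by vectors with entries in a subfield
$F\subset\hK$, then the coefficients of $U$ and of $U^\perp$ lie in $F$. This
is Gaussian elimination.
\item[(b)] If $XU\subset U$ for a vector field $X$, then
$XU^\perp\subset U^\perp$, and the coefficients of $U$ are first integrals of
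$X$. The first assertion is the Leibniz rule. For the second, $X$ sends an
echelon basis vector to a vector of $U$ that vanishes in every pivot position,
hence to zero.
\end{enumerate}

\section{Convergence of fields generated by first integrals}\label{fields}

In this section $X_1,\dots,X_\ell$ are germs of holomorphic vector fields at
$0\in\C^m$ which, together with their iterated brackets, span $T_0\C^m$. The
following result takes the place of the meromorphic extension theorem of
\cite[\S3]{MMZ03}.

\begin{Thm}\label{field}
Let $F$ be a field with $K\subset F\subset\hK$. Suppose that, for each $i$, the
field $F$ is generated over $K$ by some set of first integrals of $X_i$. Then
$F=K$.
\end{Thm}

We need a classical lemma on accessibility. The proof is the one of
{\sc Krener} \cite{K74}, included for completeness.

\begin{Lem}\label{chain}
There are indices $i_1,\dots,i_m$ such that, for
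$\Psi_t:=e^{t_mX_{i_m}}\circ\dots\circ e^{t_1X_{i_1}}$, the Jacobian
determinant of the germ $t\mapsto\Psi_t(0)$ is not identically zero.
\end{Lem}

\begin{proof}
Starting with $k=0$, suppose that $k<m$ and that
$\psi(t):=e^{t_kX_{i_k}}\circ\dots\circ e^{t_1X_{i_1}}(0)$ has generic rank
$k$. Then $\psi$ maps some open subset of a small polydisc about $0\in\C^k$
biholomorphically onto a $k$-dimensional submanifold $S$. The $X_i$ cannot all
be tangent to $S$, since then their brackets would be too. If $X_i$ is not
tangent to $S$ at $\psi(t^0)$, then $(t,\tau)\mapsto e^{\tau X_i}(\psi(t))$ has
rank $k+1$ at $(t^0,0)$, and so has generic rank $k+1$. We take $i_{k+1}:=i$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{field}}]
For $x,s,y\in\C^m$ near $0$, set
$$\Gamma(x,s,y):=\Psi_s^{-1}(\Psi_{s+y}(x)).$$
Then $\Gamma(0,s,0)=0$ for all $s$. By Lemma~\ref{chain} and the chain rule,
$\delta(s):=\det\partial_y\Gamma(0,s,0)$ is not identically zero. Let
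$\mathcal R\subset\C\dbl x,s,y\dbr$ be the ring of all \emph{finite} sums
\begin{equation}\label{ring}
\sum_j c_j(x,s,y)\,h_j(x),\qquad c_j\in\C\{x,s,y\},\quad h_j\in\C\dbl x\dbr .
\end{equation}

\emph{Step 1: for every $q\in F$, the ratio $q\circ\Gamma$ lies in the fraction
field of $\mathcal R$.} The map $\Gamma$ is the last term of a sequence
$\Gamma_0,\dots,\Gamma_{2m}$ in which $\Gamma_0(x,s,y)=x$ and
$\Gamma_j=e^{\tau X_i}\circ\Gamma_{j-1}$, for an index $i$ and a linear
function $\tau=\tau(s,y)$ that depend on $j$. Since $\Gamma_j(x,0,0)=x$,
composition with $\Gamma_j$ is injective on $\C\dbl x\dbr$ and thus extends to
$\hK$. The set $F_j$ of those $q\in\hK$ for which $q\circ\Gamma_j$ lies in the
fraction field of $\mathcal R$ is a field containing $K$, and $F_0=\hK$.
Suppose that $F\subset F_{j-1}$. If $q\in F$ is a first integral of $X_i$, then
$q\circ\Gamma_j=q\circ\Gamma_{j-1}$ by \eqref{flow}, so $q\in F_j$. Such
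elements generate $F$ over $K$, whence $F\subset F_j$. The claim follows by
induction.

\emph{Step 2: conclusion.} Let $q=a/b\in F$, with $a,b\in\C\dbl x\dbr$ and
$b\ne0$. Step 1 gives $A,B\in\mathcal R$ with $B\neq0$ and
\begin{equation}\label{identity}
(a\circ\Gamma)\,B=(b\circ\Gamma)\,A .
\end{equation}
Choose a polydisc $D\subset\C^m$ about $0$ such that $\Gamma$ and the finitely
many functions $c_j$ occurring in $A$ and $B$ are holomorphic on $D^3$. All
four series in \eqref{identity} are then formal series in $(x,y)$ whose
coefficients are holomorphic functions of $s\in D$. For $a\circ\Gamma$ and
$b\circ\Gamma$ this holds because $\Gamma(0,s,0)=0$. We may therefore evaluate
\eqref{identity} at any $s^0\in D$. We choose $s^0$ with $\delta(s^0)\ne0$ and
$B(x,s^0,y)\neq0$ in $\C\dbl x,y\dbr$.

Now $x$ and $w:=\Gamma(x,s^0,y)$ are holomorphic coordinates centered at
$(x,y)=(0,0)$. In these coordinates \eqref{identity} reads
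$$a(w)\sum_\alpha B_\alpha(w)\,x^\alpha=b(w)\sum_\alpha A_\alpha(w)\,x^\alpha,$$
where some $B_\alpha$ is nonzero. By \eqref{ring}, both sums are finite sums of
products of a convergent series in $(x,w)$ and a formal series in $x$ alone.
Hence every $A_\alpha$ and every $B_\alpha$ converges. Comparing the
coefficients of an $x^\alpha$ with $B_\alpha\ne0$, we get
$q=A_\alpha/B_\alpha\in K$.
\end{proof}

\section{Main technical result}\label{main}

In this section $M\subset\C^N$ is real-analytic, generic and minimal at $0$,
and $K\subset\hK$ are the fields attached to $(\M,0)$. We show that an
orthogonality relation between formal vectors in $Z$ and in $\zeta$ always
comes from relations between convergent ones. An empty exterior product is
understood to be $1$.

\begin{Thm}\label{orth}
Let $u\in\C\dbl Z\dbr^r$ and $v\in\C\dbl\zeta\dbr^r$ satisfy
$u(Z)\cdot v(\zeta)=0$ on $\M$. Then there are
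$u^1,\dots,u^\mu\in\C\{Z\}^r$ and $v^1,\dots,v^\nu\in\C\{\zeta\}^r$ such that:
\begin{enumerate}
\item[(i)] $u^i(Z)\cdot v^j(\zeta)=0$ on $\M$ for all $i,j$;
\item[(ii)] the products $\omega:=u^1\wedge\dots\wedge u^\mu$ and
$\theta:=v^1\wedge\dots\wedge v^\nu$ are not identically zero, while
$\omega\wedge u=0$ and $\theta\wedge v=0$.
\end{enumerate}
\end{Thm}

\begin{proof}
Consider the pairs $(U,V)$ of subspaces of $\hK^r$ such that
\begin{equation}\label{pair}
u\in U,\quad v\in V,\quad U\cdot V=0,\quad
L_jU\subset U,\quad \tL_jV\subset V\quad(1\le j\le n).
\end{equation}
One such pair is $(\hK u,\hK v)$. Fix one with $\dim U+\dim V$ maximal.

Let $F_U$ be the smallest subfield of $\hK$ that contains $K$ and the
coefficients of $U$ and is stable under all holomorphic vector fields on $\M$.
Define $F_V$ likewise. By \S\ref{linear}(b), each coefficient $q$ of $U$
satisfies $\partial_\xi q=0$ in the coordinates $(Z,\xi)$. So $F_U$ is
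generated over $K$ by the derivatives $\partial_Z^\alpha q$, and these are
first integrals of every $L_j$. In the same way $F_V$ is generated over $K$ by
first integrals of every $\tL_j$.

We claim that $F_U=F_V$. Let $T\subset\hK^r$ be spanned by the vectors
$L^\alpha e$, where $\alpha\in\N^n$ and $e$ runs over the echelon basis of $V$.
This is the smallest subspace that contains $V$ and is stable under the $L_j$.
Since $U^\perp$ has both properties, $T\subset U^\perp$, that is,
$U\subset T^\perp$. Moreover $T^\perp$ is stable under the $L_j$ and orthogonal
to $V$. Thus $(T^\perp,V)$ satisfies \eqref{pair}, and maximality gives
$$U=T^\perp .$$
The vectors $L^\alpha e$ have entries in $F_V$, so the coefficients of $U$ lie
in $F_V$ by \S\ref{linear}(a). Hence $F_U\subset F_V$. The reverse inclusion
follows by exchanging the roles of $Z$ and $\zeta$.

Since $M$ is minimal, Theorem~\ref{field} applies to the vector fields
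$L_j,\tL_j$ and yields $F_U=F_V=K$. The coefficients of $U$ are therefore germs
of meromorphic functions of $(Z,\xi)$ that do not depend on $\xi$, i.e.\ germs
of meromorphic functions of $Z$. Clearing denominators in the echelon basis, we
obtain a basis $u^1,\dots,u^\mu\in\C\{Z\}^r$ of $U$. Similarly $V$ has a basis
$v^1,\dots,v^\nu\in\C\{\zeta\}^r$. Now (i) says that $U\cdot V=0$, and (ii)
says that these are bases and that $u\in U$, $v\in V$.
\end{proof}

As a consequence, the mapping condition is implied by a system of holomorphic
equations that $f$ satisfies.

\begin{Pro}\label{system}
Let the formal map $f$ send $M$ into a real-algebraic set
$M'\subset\C^{N'}$. Then there are a ball $\Omega\subset\C^N$ about $0$, a
dense open subset $M_0$ of $M\cap\Omega$, and a vector-valued function
$R(Z,Z')$, polynomial in $Z'$ with coefficients holomorphic on $\Omega$, such
that $R(Z,f(Z))=0$ and
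\begin{equation}\label{fibre}
Y_Z:=\{Z'\in\C^{N'}:R(Z,Z')=0\}\subset M'\qquad\text{for all }Z\in M_0 .
\end{equation}
\end{Pro}

\begin{proof}
Taking a sum of squares, we may write $M'$ as the zero set of one real
polynomial $\rho'(Z',\overline{Z'})$. Separating the variables in each monomial
gives polynomial maps $P,Q\colon\C^{N'}\to\C^r$ with
$\rho'(Z',\zeta')=P(Z')\cdot Q(\zeta')$. Apply Theorem~\ref{orth} to
$u:=P(f(Z))$ and $v:=Q(\bar f(\zeta))$, and put
$$R(Z,Z'):=\big(\omega(Z)\wedge P(Z'),\ \bar\theta(Z)\wedge\bar Q(Z')\big).$$
Then $R(Z,f(Z))=0$ by (ii). For a small ball $\Omega$, let $M_0$ be the set of
points of $M\cap\Omega$ at which $\omega$ and $\bar\theta$ are both nonzero. It
is dense because $M$ is generic. If $Z\in M_0$ and $R(Z,Z')=0$, then $P(Z')$ is
a linear combination of the $u^i(Z)$. After conjugation, the second equation
shows that $Q(\overline{Z'})$ is a linear combination of the $v^j(\bar Z)$.
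Since $(Z,\bar Z)\in\M$, property (i) gives $\rho'(Z',\overline{Z'})=0$.
\end{proof}

\section{Proofs of Theorems \ref{approx} and \ref{conv}}\label{proofs}

We use {\sc Artin}'s theorem \cite{A68} in its original form: if $R(Z,Z')$ is a
vector of convergent power series and $f$ is a formal solution of
$R(Z,f(Z))=0$ with $f(0)=0$, then for each $k$ there is a convergent solution
$f^k$ with the same $k$-jet as $f$.

\begin{proof}[Proof of Theorem {\rm\ref{approx}}]
Let $M$ be generic, and apply {\sc Artin}'s theorem to the system $R$ of
Proposition~\ref{system}. By \eqref{fibre}, $f^k(Z)\in M'$ for all $Z\in M_0$
near $0$. As $M_0$ is dense and $M'$ is closed, $f^k$ sends $M$ into $M'$.

The general case reduces to this one as in \cite{MMZ03}. There are holomorphic
coordinates $Z=(z,w)$ in which $M=\widetilde M\times\{0\}$, with
$\widetilde M$ generic and minimal in the $z$-space (see \cite[Chapter
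I]{BER99}). The map $f(z,0)$ sends $\widetilde M$ into $M'$, so it has the same
$k$-jet as a convergent map $g(z)$ that does so too. Let $h(z,w)$ be the Taylor
polynomial of degree $k$ of $f(z,w)-f(z,0)$. Since $h(z,0)=0$, we can take
$f^k:=g+h$.
\end{proof}

For the next proof we recall {\sc B\'ezout}'s inequality: the common zero set
of any family of polynomials of degree at most $d$ on $\C^{N'}$, $d\ge1$, has
at most $d^{N'}$ isolated points (apply \cite[\S12.3]{F98} to $N'$ generic
linear combinations of the polynomials).

\begin{proof}[Proof of Theorem {\rm\ref{conv}}]
Let $R$ and $f^k$ be as in the generic case above, and let $d\ge1$ bound the
degree of $R$ in $Z'$. Suppose that $f$ diverges and does not send $M$ into
$\E'$. Then $\phi(f(x(t)))\not\equiv0$ for some real-analytic germs $x$ and
$\phi$, with $\phi$ vanishing on $\E'$. Consequently $\phi\circ f^k$ is a
nonzero real-analytic germ on $M$ for all large $k$. No germ occurs infinitely
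often among the $f^k$, since it would be equal to $f$. We can thus select
$d^{N'}+1$ distinct germs $g_i$ among the $f^k$ with
$\phi\circ g_i\not\equiv0$ on $M$.

Because $M$ is generic, the differences $g_i-g_j$, $i\ne j$, are not
identically zero on $M$ either. Hence there is a point $Z\in M_0$, as close to
$0$ as we wish, at which the values $g_i(Z)$ are distinct and all
$\phi(g_i(Z))$ are nonzero. These values lie in the complex-algebraic set
$Y_Z\subset M'$ but not in $\E'$, so they are isolated points of $Y_Z$. There
are $d^{N'}+1$ of them, which contradicts {\sc B\'ezout}'s inequality.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{char}}]
Here, and only here, we use that $\E'$ is closed \cite{Le86,D91,ARS13}. If
$0\notin\E'$, then $\E'$ is empty near $0$ and we may take $\phi(Z')=|Z'|^2$.
By Theorem~\ref{conv} a divergent $f$ would vanish on $M$, and hence
identically since $M$ is generic, which is absurd. If $0\in\E'$, choose a
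nonconstant holomorphic germ $c\colon(\C,0)\to(\C^{N'},0)$ with image in $M'$
and a divergent series $h(Z_1)$ with $h(0)=0$. Then $c\circ h$ sends $M$ into
$M'$. It diverges, because a nonzero component of $c$ is a power of a local
coordinate, and a formal series with a convergent power is convergent.
\end{proof}

\end{document}
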